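\documentclass{amsproc}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cZ{{\mathcal Z}}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
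\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\shse}[3]{0\to #1\longrightarrow #2\longrightarrow #3\to 0}

\begin{document}

\title[Symplectic Grassmannians and polarized families]{Symplectic Grassmannians and Their Polarized Families of Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which symplectic and odd symplectic Grassmannians are characterized, among Fano manifolds of Picard number one, by the polarized variety of minimal rational curves through a general point. The answer depends on a parity condition. For unsplit families there are no exceptions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

On a Fano manifold $X$ of Picard number one, the minimal rational curves through a general point $x$ are parametrized by a projective manifold $\cM_x$. Their tangent directions define a finite map $\tau_x:\cM_x\to\P(\Omega_{X,x})$, whose image is the variety of minimal rational tangents (VMRT). One would like to know how much of this information is needed to identify $X$. For the rational homogeneous manifolds associated with long roots there are two classical answers: the embedded VMRT at a general point suffices \cite{Mk,HH}, and so does the abstract variety $\cM_x$, if the family is unsplit with smooth evaluation and $\cM_x$ is prescribed at every point \cite{OSWi}.

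Symplectic Grassmannians are associated with short roots, and their VMRT is not homogeneous. Occhetta, Sol\'a Conde and Watanabe \cite{OSWa} characterized them by imposing hypotheses of both kinds: the family is unsplit with smooth evaluation, and $\tau_x$ is the expected embedding for every $x$. Each kind of hypothesis has since been removed separately. Hwang and Li \cite{HL} proved that the embedded VMRT at a general point is enough, also for odd symplectic Grassmannians. A recent preprint of Jiang and Li \cite[Theorem~35.2]{JL} shows that any unsplit family with smooth evaluation forces $X$ to be homogeneous.

In this paper we prescribe neither the special fibers of the evaluation nor the tangent map. We keep only the polarized variety $(\cM_x,\tau_x^*\cO(1))$ at a general point, an invariant studied by Araujo and Castravet \cite{AC}. Thus the VMRT is allowed to be a linear projection of the expected one, possibly singular. We prove that this invariant characterizes the Grassmannian $\IG(r,N)$ of isotropic $r$-planes in $\C^N$, for $r\geq 2$ and $N>2r$, \emph{if and only if $r$ is even or $N$ is odd}. In the remaining cases a smooth quotient of $\IG(r,N)$ by $\PGL_2$ has the same invariant. If the family is unsplit, or if $X$ has the expected dimension, the characterization holds for all $r$ and $N$; these two statements contain the characterizations of \cite{OSWa} and of \cite{HL}, respectively. Theorem~\ref{thm:main} gives the precise formulation.

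As in \cite{OSWa}, we rebuild on $X$ the isotropic lines, the universal bundles and a skew-symmetric form. The first difficulty is to extend these objects across the divisors of $X$. In \cite{Mk,HL} this is done by transporting the second fundamental form of the VMRT, which is unknown in our situation; we use degenerations of conics in $\cM_x$ instead. Two arguments of Hwang and Mok \cite{HM98,HM01} then exhibit $X$ as a rational quotient of a Grassmannian of isotropic subspaces. The second difficulty is to prove that, for an unsplit family, the quotient map has no base points. The results of \cite{OSWa,HL,JL} are not used in the proofs.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation, states the theorem and describes the models. In Section~\ref{sec:proj} we extend the bundle of the varieties $\cM_x$ in codimension one, and in Section~\ref{sec:bundles} we construct the universal bundles. The quotient map is obtained in Section~\ref{sec:quot}, and Section~\ref{sec:concl} shows when it is an isomorphism. Section~\ref{sec:ex} contains the counterexamples.

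\section{Preliminaries}\label{sec:prelim}

\subsection{Families of rational curves}

We work over $\C$, with Grothendieck's convention for projectivizations, and follow \cite{kollar}. A \emph{family of rational curves} on a projective manifold $X$ is an irreducible component $\cM$ of $\mathrm{RatCurves}^n(X)$. It has a universal $\P^1$-fibration $p:\cU\to\cM$ and an evaluation $q:\cU\to X$. We write $\ell$ for a fiber of $p$, and set $\cM_x=q^{-1}(x)$ and $L=\Omega_{\cU/\cM}$. The family is \emph{minimal} if $\cM_x$ is nonempty and proper for general $x$, and \emph{unsplit} if $\cM$ is proper.

Let $\cM$ be minimal. For general $x$ the tangent map $\tau_x$ is a finite morphism, and $\tau_x^*\cO(1)$ is the restriction $L_x$ of $L$ \cite[Theorems~3.3, 3.4]{Ke}. A general member is \emph{standard}, that is, $q^*T_X|_\ell\cong\cO(2)\oplus\cO(1)^a\oplus\cO^b$ \cite[IV.2.9]{kollar}. For any $x$, the map $\tau_x$ is an immersion at the points of $\cM_x$ given by standard curves \cite[Proposition~2.7]{Ar}.

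If $\ell$ is free, then $q$ is smooth along $\ell$, and $H^0(T_\cU|_\ell)\to H^0(q^*T_X|_\ell)$ is bijective. As $H^1(T_\cU|_\ell)=0$, the relative tangent bundle $T_q$ has no cohomology on $\ell$, so
\begin{equation}\label{eq:Tq}
T_q|_\ell\cong\cO(-1)\oplus\dots\oplus\cO(-1).
\end{equation}

The next argument comes from the proof of the extension theorem of \cite{HM01}.

\begin{lemma}\label{lem:cover}
Let $Z$ be a smooth simply connected variety with a family of complete free rational curves that meet every divisor. Let $Z'\dashrightarrow Z$ be dominant and generically finite, with $Z'$ irreducible. Assume that, for general $z\in Z'$, every member through the image of $z$ lifts birationally to a curve through $z$. Then the map is birational.
\end{lemma}

\begin{proof}
The normalization of $Z$ in $\C(Z')$ splits completely over a general member. Such a member would meet a branch divisor transversally at general points, where the local monodromy is nontrivial. Hence there is no branch divisor, and the cover is \'etale by purity.
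\end{proof}

\subsection{Statement of the Main Theorem}

Fix integers $r\geq 2$ and $m\geq 1$. Let $V$ be a vector space of dimension $2r+m$, and $\omega$ a skew-symmetric form on $V$ of rank at least $2r$. Following \cite{HL}, the variety $Y\subset\Gr(r,V)$ of isotropic $r$-dimensional subspaces is called a \emph{presymplectic Grassmannian}. When $\omega$ has maximal rank we denote it by $\IG(r,2r+m)$. This is a symplectic Grassmannian for $m$ even, and an odd symplectic Grassmannian \cite{Mi} for $m$ odd. Its dimension is
$$\delta:=rm+\binom{r+1}{2},$$
and its lines through a general point form the variety
$$\cC:=\P\big(\cO_{\P^{r-1}}(2)\oplus\cO_{\P^{r-1}}(1)^{m}\big),$$
polarized by the tautological bundle $\cO_\cC(1)$.

\begin{theorem}\label{thm:main}
Let $X$ be a Fano manifold of Picard number one, with a minimal family of rational curves $\cM$ such that $(\cM_x,L_x)\cong(\cC,\cO_\cC(1))$ for general $x\in X$. Then $X$ is birational to the quotient of a presymplectic Grassmannian $Y\subset\Gr(r,V)$ by an algebraic subgroup of $\PGL(V)$. Moreover, $X\cong\IG(r,2r+m)$ as soon as one of the following holds:
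\begin{enumerate}
\item[(a)] $r$ is even or $m$ is odd;
\item[(b)] $\cM$ is unsplit;
\item[(c)] $\dim X\geq\delta$.
\end{enumerate}
Conversely, whenever $r$ is odd and $m$ is even, there is a pair $(X,\cM)$ as above with $\dim X=\delta-3$.
\end{theorem}

\begin{remark}\label{rem:open}
Since $h^0(\cO_\cC(1))=\delta$, condition (c) holds if the VMRT is projectively equivalent to that of the model. The bundle $\cO_\cC(1)$ is the ample line bundle of least degree on $\cC$, so the hypothesis on $L_x$ is only a bound on its degree. For $r=2$ it cannot be omitted, even for unsplit families (Proposition~\ref{prop:sections}). We do not know whether it can be omitted in cases (a) and (b) for $r\geq 3$, nor whether our examples of dimension $\delta-3$ are the only exceptions.
\end{remark}

\subsection{Presymplectic Grassmannians}

Let $K=\ker\omega$. We write $S_y\subset V$ for the subspace given by $y\in Y$, and set $Y_j=\{y:\dim (S_y\cap K)=j\}$. The \emph{distance} between $y$ and $y'$ is $r-\dim(S_y\cap S_{y'})$. A line in $Y$ is a pencil $\{S:A\subset S\subset B\}$ with $\dim A=r-1$, $\dim B=r+1$ and $\omega(A,B)=0$. In particular, points at distance one are joined by a line in $Y$.

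\begin{lemma}\label{lem:model}
With this notation:
\begin{enumerate}
\item $Y$ is an irreducible normal local complete intersection of dimension $\delta$. Its smooth locus is $Y_0\cup Y_1$, and its singular locus has codimension at least $7$.
\item $Y_0$ is homogeneous and simply connected, and $\cO_Y(1)$ generates the class group of $Y$. A general line through a point of $Y_0$ lies in $Y_0$.
\item For $y\in Y_0$, the variety $\cN_y$ of lines through $y$ is isomorphic to $\cC$, and its tangent map is the nondegenerate embedding given by $|\cO_\cC(1)|$.
\item Every point of $Y_j$ is at distance $j$ from some point of $Y_0$. Any two points of $Y_0$ are joined by a sequence of points of $Y_0$ with consecutive distances one.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\omega$ defines a section of a bundle of rank $\binom r2$ on $\Gr(r,V)$, whose zero locus $Y$ has expected dimension $\delta$. The differential $\Hom(S,V/S)\to\bigwedge^2S^\vee$ of this section has cokernel $\bigwedge^2(S\cap K)^\vee$. Choosing first $S\cap K$, then the image of $S$ in $V/K$, and then $S$, we find that a nonempty $Y_j$ has dimension
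$$\delta-j(\rk\omega-2r)-j^2-\binom{j+1}{2}.$$
A splitting of $V\to V/K$ makes $Y_0$ a vector bundle over $\IG(r,V/K)$ with fibers $\Hom(S,K)$. This gives (1) and the first sentence of (2). If a line $(A,B)$ meets $Y_0$ and $\omega|_B\neq 0$, then $B\cap K\subset A\cap K=0$, which gives the second.

For (3), we have $T_{Y,y}\cong (S^\vee\otimes (S^\perp/S))\oplus \mathrm{Sym}^2S^\vee$, where $S=S_y$. Lines correspond to the tangent directions of rank one, namely
\begin{equation}\label{eq:cone}
v\otimes u+cv^2,\qquad v\in S^\vee,\quad u\in S^\perp/S,\quad c\in\C.
\end{equation}
For (4), extend a complement of $S_y\cap K$ in $S_y$ to a point of $Y_0$. Finally, the zero section of $Y_0$ is connected by lines, and two points of a fiber $\Hom(S,K)$ differing by a map of rank one are at distance one.
\end{proof}

It follows that the lines meeting $Y_0$ are free curves in the smooth locus of $Y$, and that they form a smooth irreducible variety $\cN$.

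\begin{lemma}\label{lem:span}
A skew-symmetric form $\eta$ on $H^0(\cO_\cC(1))^\vee$ that vanishes on the planes given by the tangent lines of $\cC$ is zero.
\end{lemma}

\begin{proof}
By (\ref{eq:cone}), $\eta(vu+v^2,\,v'u+vu'+2vv')=0$ identically. Separating homogeneous components, we get
\begin{gather*}
\eta(vu,vu')=\eta(vu,v'u)=0,\qquad \eta(v^2,vv')=0,\\
\eta(v^2,vu)=0,\qquad \eta(v^2,v'u)=2\eta(vv',vu).
\end{gather*}
The first two identities give $\eta(vu,v'u')=0$. Differentiating the third with respect to $v$, in the direction $v'$, gives $\eta(v^2,v'^2)=0$. Differentiating the fourth gives $\eta(v^2,v'u)=-2\eta(vv',vu)$, so $\eta(v^2,v'u)=0$ by the fifth.
\end{proof}

\section{Projective geometry}\label{sec:proj}

\subsection{Setup}

The variety $\cC$ has two contractions. One is the $\P^m$-bundle $\pi:\cC\to\P^{r-1}$. The other is the blow-up $\varepsilon:\cC\to\P^{r+m-1}$ of a linear $\P^{m-1}$, with exceptional divisor $E\cong\P^{r-1}\times\P^{m-1}$. If $H_1=\pi^*\cO(1)$ and $H_2=\varepsilon^*\cO(1)$, then
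\begin{equation}\label{eq:classes}
\cO_\cC(1)=H_1\otimes H_2,\qquad H_2=H_1(E).
\end{equation}
Every line of $\cC$ is contracted by $\pi$ or by $\varepsilon$. Two points of $\cC\setminus E$ in different fibers of $\pi$ are joined by a smooth conic, the preimage of a line under $\varepsilon$, and $\pi$ does not contract this conic.

Until the end of Section~\ref{sec:concl}, $X$ and $\cM$ are as in Theorem~\ref{thm:main}. Choose a dense open set $X^\circ\subset X$ such that all members meeting $X^\circ$ are free, $\cU^\circ:=q^{-1}(X^\circ)\to X^\circ$ is a bundle with polarized fibers $(\cC,\cO_\cC(1))$, and the tangent map is regular on $\cU^\circ$. Set
$$\cM'=p(\cU^\circ),\qquad \cU'=p^{-1}(\cM'),\qquad X'=q(\cU').$$
The map $q:\cU'\to X'$ is smooth, but it need not be proper. The complement of $X'$ has codimension at least two, since every curve in $X$ meets every divisor. We write $\pi:\cU^\circ\to\cU_1^\circ$ for the relative version of $\pi$, and $E\subset\cU'$ for the closure of the union of the exceptional divisors.

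\subsection{Linear spaces and isotropic curves}

Let $x\in X^\circ$, and let $Z\subset\cM_x$ be a linear space of dimension $k-1\geq 1$. Over $Z$ the universal family is the blow-up of $\P^k$ at a point, so the evaluation induces a finite map $g:\P^k\to X$ \cite[Lemma~2.3]{AC}. A general line of $\P^k$ is a deformation of a free member of $\cM$, hence a member. As $\cU^\circ$ is proper over $X^\circ$, so is every line meeting $g^{-1}(X^\circ)$.

For $z\in g^{-1}(X^\circ)$, the lines through $z$ therefore define a map $\P^{k-1}\to\cM_{g(z)}$. It pulls $L$ back to $\cO(1)$, so it is an embedding onto a linear space $Z_z$. The numerical class of the lines of $Z_z$ does not depend on $z$. Hence, if $Z$ is a fiber of $\pi$, or a nontrivial fiber of $\varepsilon$, then so is every $Z_z$. (Compare \cite[Lemma~1.10]{JL} for families with smooth evaluation.)

Applied to $\varepsilon$, this shows that $E$ is the pullback of a smooth divisor of $\cM'$. As in \cite{OSWa}, we call the curves in this divisor \emph{isotropic}. Each of them is a line in a space $g:\P^r\to X$ arising from a fiber of $\varepsilon$.

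We now turn to the fibers of $\pi$. Let $\Fl$ be the variety of pointed lines in $\P^{m+1}$.

\begin{lemma}\label{lem:linear}
There are a smooth scheme $W$ of finite type and a smooth morphism $\Phi:W\times\P^{m+1}\to X$, finite on each $\{w\}\times\P^{m+1}$, with the following properties.
\begin{enumerate}
\item The open subset of $W\times\Fl$ consisting of the pointed lines that meet $\Phi^{-1}(X^\circ)$ has a natural \'etale surjection onto $\cU'$.
\item The bundle $T_\pi$ extends to a subbundle of $T_q$ on $\cU'$, which corresponds to the relative tangent bundle of $\Fl\to\P^{m+1}$. On every $\ell\subset\cU'$ we have $T_q/T_\pi\cong\cO(-1)^{r-1}$.
\item The bundle $T_\Phi$ restricts to $\cO(-1)^{r-1}$ on every $\{w\}\times\P^{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $g$ arising from fibers of $\pi$ form an open subscheme $\cR$ of $\Hom(\P^{m+1},X)$. The constructions $Z\mapsto g$ and $(g,z)\mapsto Z_z$ work in families and are mutually inverse. So the pairs $(g,z)\in\cR\times\P^{m+1}$ with $g(z)\in X^\circ$ form a principal $\PGL_{m+2}$-bundle over $\cU_1^\circ$, and $\cR$ is smooth. The group acts on $\cR$ with finite stabilizers. Take for $W$ a finite disjoint union of slices such that $\PGL_{m+2}\times W\to\cR$ is \'etale and surjective, and for $\Phi$ the evaluation.

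Then $\Phi^{-1}(X^\circ)\to\cU_1^\circ$ is \'etale and surjective, and so is its base change by $\pi$, which is the map in (1) over $X^\circ$. The induced map from the space of lines to $\cM'$ is then \'etale and surjective, and (1) follows.

Every point of $W\times\P^{m+1}$ lies on a line meeting $\Phi^{-1}(X^\circ)$. As $q$ is smooth on $\cU'$, the map $\Phi$ is smooth, and $T_q$ pulls back to an extension of $T_\Phi$ by $T_{\Fl/\P^{m+1}}$. The latter bundle is $\cO(-1)^m$ on $\ell$, so (2) follows from (\ref{eq:Tq}). Finally, $T_\Phi(1)$ is trivial on all the lines through a point of $\Phi^{-1}(X^\circ)$. A bundle on a projective space that is trivial on all the lines through one point is trivial \cite[I, Theorem~3.2.1]{OSS}, and this gives (3).
\end{proof}

\subsection{Degenerations of conics}

Let $\cK$ be the coarse moduli space of one-pointed stable maps of genus zero to $X$, of the same degree as $\cM$ (see \cite{FP}). It is projective and contains $\cU'$ as an open subset. The bundle $L$ extends to the $\Q$-Cartier cotangent class $\psi$: on a family over a smooth complete curve, with marked section $s$, the degree of $\psi$ is $-s^2$.

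The natural morphism
\begin{equation}\label{eq:qf}
W\times\Fl\longrightarrow\cK
\end{equation}
is quasi-finite. Indeed, a curve in one of its fibers would give a nontrivial deformation of a parametrized line with fixed composition with $\Phi$. This would produce a nonzero section of $T_\Phi$ on a line, against Lemma~\ref{lem:linear}(3).

We call a point of $\cU'$ \emph{ordinary} if its curve is standard and not isotropic.

\begin{lemma}\label{lem:psi}
Let $Z\subset\cK$ be an irreducible complete curve along which the marked point has constant image $x\in X$.
\begin{enumerate}
\item We have $\psi\cdot Z\geq 0$, with strict inequality if the general map in $Z$ has irreducible domain.
\item If $Z$ contains an ordinary point $\sigma$, then $\psi\cdot Z\geq 1$. In case of equality, $Z\cap\cU'$ is tangent to $T_\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z^\nu$ be the normalization, and choose a Galois cover $\widetilde Z\to Z^\nu$ carrying a family of stable maps. Let $\Sigma$ be the minimal resolution of the component of this family containing $s$.

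(1) If the general fiber of $\Sigma$ is contracted in $X$, then $s$ is a marking of a family of stable pointed rational curves, so $s^2\leq 0$. Otherwise an ample class of $X$ pulls back to a nonzero nef class $h$ with $h\cdot s=0$, and $s^2\leq 0$ by the Hodge index theorem.

Suppose that the general domain is irreducible and that $s^2=0$. Then $h$ is proportional to $s$, so the components of fibers disjoint from $s$ are contracted in $X$. By stability all domains are irreducible. Since $h^2=0$, all the maps are covers of a single curve. But the covers $\P^1\to\P^1$ of a given degree, up to automorphisms of the source, form an affine variety. So the map is constant along $Z$, and so is the marked point, which lies over $x$. This is a contradiction.

(2) The differential at the marked point maps $\Omega_{X,x}$ to a space of sections of $\psi$ on $\widetilde Z$. These sections define $\tau_x$, which is nonconstant on $Z$ because $\sigma$ is standard. Hence $\psi\cdot Z\geq 1$. If equality holds, then $\tau_x$ maps $Z^\nu$ isomorphically onto a line, and every map in $Z$ is an immersion at its marked point.

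In each fiber over $\widetilde Z$, contract all components except the marked one. This gives a $\P^1$-bundle with an action of the Galois group. The stabilizer of a point of $\widetilde Z$ acts trivially on the corresponding fiber, since it fixes the marked point and preserves a map that is an immersion there. So the bundle descends to $Z^\nu\cong\P^1$, and the marked section descends to a section of self-intersection $-1$. Contracting this section, we obtain a rational map $g:\P^2\dashrightarrow X$ such that $Z$ is the pencil of lines through a point $o$. The map $g$ is regular along the line corresponding to $\sigma$, and is an immersion at $o$.

A general line of $\P^2$ is then a nonisotropic member of $\cM'$. For general $z\in\P^2$, the pencil through $z$ gives a curve in $\cM_{g(z)}\cong\cC$ on which the tangent map is the linear map $dg_z$. This curve is a line not contained in $E$, so it is tangent to $T_\pi$. Letting $z$ tend to $o$ proves the assertion.
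\end{proof}

\begin{lemma}\label{lem:conic}
Let $(C,0)\to(X,x)$ be a germ of smooth algebraic curve, with $C\setminus\{0\}$ mapping to $X^\circ$. Let $\sigma_1,\sigma_2$ be ordinary points over $x$. After an \'etale base change, choose general sections $\sigma_i(t)$ of $\cU'\times_XC$ through them, and let $\Gamma_t$, for $t\neq 0$, be the conic joining $\sigma_1(t)$ and $\sigma_2(t)$. Then one irreducible component of the limit cycle $\Gamma_0\subset\cK$ contains both $\sigma_1$ and $\sigma_2$.
\end{lemma}

\begin{proof}
Otherwise there are distinct components $Z_1\ni\sigma_1$ and $Z_2\ni\sigma_2$. We have $\psi\cdot\Gamma_0=2$. By Lemma~\ref{lem:psi}, both $Z_i$ have degree one and are tangent to $T_\pi$, and all other components have degree zero.

Pull back the surface $\bigcup_{t\neq0}\Gamma_t\times\{t\}$ by the \'etale map of Lemma~\ref{lem:linear}(1). Its closure in $W\times\Fl\times C$ has a component containing a point over $(\sigma_1,0)$. Since $\pi$ does not contract $\Gamma_t$, the proper projection to $W\times\P^{m+1}\times C$ maps this component onto a surface. The fiber of that surface over $0$ is nonempty, hence a curve. We thus find an irreducible curve $\widehat Z\subset W\times\Fl$ that maps into $\Gamma_0$ and is not contracted in $W\times\P^{m+1}$.

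As (\ref{eq:qf}) is quasi-finite, $\widehat Z$ dominates a component of $\Gamma_0$. This component has positive degree by Lemma~\ref{lem:psi}(1), so it is $Z_1$ or $Z_2$. By Lemma~\ref{lem:linear}(2), $\widehat Z$ is then tangent to the fibers of $W\times\Fl\to W\times\P^{m+1}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:extend}
The bundle $\cU^\circ\to X^\circ$ extends to a $\cC$-bundle $\ol\cU$ over an open subset of $X'$ with complement of codimension at least two, in such a way that $\ol\cU$ and $\cU'$ are isomorphic in codimension one.
\end{proposition}

\begin{proof}
Let $\Delta\subset X\setminus X^\circ$ be a prime divisor, and $D$ its preimage in $\cU'$. Since $q$ is smooth, $D$ is reduced and its components dominate $\Delta$. They also dominate $\cM'$, because no member of $\cM'$ lies in $\Delta$. So for general $x\in\Delta$ the ordinary points are dense in the fiber $D_x$, and $D_x$ is irreducible by Lemma~\ref{lem:conic}.

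Let $R$ be the strict henselization of $\cO_{X,\Delta}$. Its fraction field has trivial Brauer group, so over this field $\cU^\circ$ is the blow-up of $\P^{r+m-1}$ along a linear subspace. View the linear forms, divided by one of them, as rational functions. Those that are regular along $D$ form an $R$-lattice; finite generation can be checked after completion. As $D$ is reduced, a basis of this lattice stays linearly independent on $D$. Hence it defines, for general $x\in\Delta$, a map $\nu:D_x\dashrightarrow\P^{r+m-1}$ with nondegenerate image.

Apply Lemma~\ref{lem:conic} to general points $\sigma_1,\sigma_2\in D_x$. In the chosen coordinates the conics $\Gamma_t$ map to lines. So $\nu$ maps the component through $\sigma_1$ and $\sigma_2$ dominantly to the line joining $\nu(\sigma_1)$ and $\nu(\sigma_2)$. The closure of the image of $\nu$ contains its secant lines, so it is linear, and $\nu$ is dominant.

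Therefore $D$ and the special fiber of $\P^{r+m-1}_R$ define the same valuation. The closure of the center of the blow-up is a projective subbundle of $\P^{r+m-1}_R$, and blowing it up gives the required extension over $R$. It is determined by $D$, since its anticanonical bundle is relatively ample, so it descends to $\cO_{X,\Delta}$.
\end{proof}

\section{The universal bundles on $X$}\label{sec:bundles}

In this section $p$ and $q$ denote the maps from $\cU'$ to $\cM'$ and $X'$. By Proposition~\ref{prop:extend}, reflexive sheaves on $\cU'$ and on $\ol\cU$ may be identified, and their direct images under $q$ are coherent and reflexive. We often omit $q^*$.

The line bundle $L(-E)$ has degree $-2$ on the fibers of $p$, and it is a square on the fibers of $\ol\cU$ by (\ref{eq:classes}). So it has a square root $H_1$ \'etale locally over $\cM'$, and also \'etale locally over $X'$; by purity, subsets of codimension two play no role here. Local identifications between roots are unique up to sign. We treat $H_1$ and $H_2:=H_1(E)$ as line bundles, keeping in mind that the bundles built from them are \emph{twisted}: their transition functions are defined up to sign. Formally, they are bundles on the gerbe of square roots. Their projectivizations are ordinary projective bundles, and the twist disappears on any variety over which the root exists. Note that $H_1\otimes H_2=L$ and $H_i\cdot\ell=-1$.

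\subsection{The tautological subbundle}

Set $\cS=q_*H_1$ and $\cQ^\vee=q_*H_2$. These sheaves have ranks $r$ and $r+m$. The equation of $E$ gives an inclusion $\cS\subset\cQ^\vee$, which is a subbundle over $X^\circ$.

\begin{lemma}\label{lem:S}
The sheaf $\cS$ is locally free, and on $\cU'$ there is an exact sequence
$$\shse{\cA}{\cS}{H_1},$$
with $\cA$ trivial on every fiber of $p$. In particular $\cS^\vee|_\ell\cong\cO(1)\oplus\cO^{r-1}$.
\end{lemma}

\begin{proof}
On $\ol\cU$ the bundle $H_1$ has a natural connection along $T_\pi$. Taking one-jets along the fibers of $q$ identifies $q^*\cS$ with the bundle of jets of $H_1$ that are parallel along $T_\pi$. The connection extends to $\cU'$ by Hartogs' theorem. Hence so does this bundle of jets, as an extension of $H_1$ by $\cA:=(T_q/T_\pi)^\vee\otimes H_1$. It equals $q^*\cS$, since both sheaves are reflexive. We conclude by Lemma~\ref{lem:linear}(2).
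\end{proof}

\subsection{The ambient bundle}

Define $\cB^\vee=p^*p_*\cS^\vee$ and $\cV^\vee=q_*\cB^\vee$. The kernel of the evaluation $\cB^\vee\to\cS^\vee$ is $H_1^{-1}\otimes L$, so on $\cU'$ we have
\begin{equation}\label{eq:B}
\shse{H_2}{\cB^\vee}{\cS^\vee}.
\end{equation}
This is also an exact sequence of vector bundles on $\ol\cU$. To see it, choose a local frame of $\cS$ on $X'$, which identifies the one-jets of $\cS^\vee$ along $p$ with $\cS^\vee\oplus(\cS^\vee\otimes L)$. Inside this sum,
$$\cB^\vee=\{(a,a'): a'|_\cA=\theta(a)\}$$
for a homomorphism $\theta:\cS^\vee\to\cA^\vee\otimes L$, and $\theta$ extends to $\ol\cU$ by Hartogs' theorem.

As $H^1(\cC,H_2)=0$, over the base of $\ol\cU$ we get an exact sequence of bundles
$$\shse{\cQ^\vee}{\cV^\vee}{\cS^\vee}.$$
Thus $\cV$ has rank $2r+m$, and on $\ol\cU$ we have a flag of subbundles
\begin{equation}\label{eq:flag}
\cA\subset\cS\subset\cB\subset\cV.
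\end{equation}
On each fiber $\cC$, the hyperplane $\cA\subset\cS$ defines the map $\pi$, and the line $\cB/\cS\subset\cQ$ defines the map $\varepsilon$.

\begin{proposition}\label{prop:V}
The sheaf $\cV$ is locally free on $X'$, and trivial on every member $\ell$ of $\cM'$. The subspaces $\cS\subset\cV$ describe along $\ell$ the pencil between the constant subspaces $\cA$ and $\cB$.
\end{proposition}

\begin{proof}
Let $\cJ$ be the bundle on $\cU'$ of those one-jets of $\cB^\vee$ along the fibers of $q$ whose image in $\cS^\vee$ is the jet of a constant section. By (\ref{eq:B}) there is an exact sequence
$$\shse{T_q^\vee\otimes H_2}{\cJ}{\cB^\vee}.$$
By (\ref{eq:Tq}), $\cJ$ is trivial on every fiber of $p$, so it is a pullback from $\cM'$.

Taking jets gives a map $j:q^*\cV^\vee\to\cJ$, compatible with the maps to $\cB^\vee$. On the open set common to $\cU'$ and $\ol\cU$, the map induced on the kernels is the codifferential of $\varepsilon$, tensored with $H_2$. So on this open set $j$ is injective, and its cokernel is a vector bundle on $E$. In other words, $q^*\cV^\vee$ is the elementary transform of $\cJ$ along the subbundle $\im(j|_E)$. We claim that this subbundle is constant along $\ell\cap\cU^\circ$, for every isotropic curve $\ell$.

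View $\ell$ as a line in the corresponding space $g:\P^r\to X'$. The root $H_1$ exists on the pointed lines of this space that belong to $\cU'$, since $L(-E)$ has even degree on the fibers of both projections of the flag variety. In particular $g^*\cS$ is an ordinary vector bundle. Define $\cJ_g$ in the same way as $\cJ$, using jets along the varieties of lines through the points of $\P^r$. It is again trivial on $\ell$, so the restriction map $\rho:\cJ|_\ell\to\cJ_g|_\ell$ is constant.

Let $z\in\ell$ lie over $X^\circ$, and let $Z_z$ be the fiber of $\varepsilon$ formed by the lines through $z$. At this point the image of the codifferential of $\varepsilon$ is the conormal space of $Z_z$. Hence $\im j_z$ contains $\ker\rho$, and $\rho(\im j_z)$ has dimension $r+1$. Since $H_2$ is trivial on $Z_z$, we have $h^0(Z_z,\cB^\vee)\leq r+1$ by (\ref{eq:B}). So $\rho(\im j_z)$ is the space of jets of all the sections in
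$$H^0(Z_z,\cB^\vee)=H^0(\mathrm{Bl}_z\P^r,g^*\cS^\vee)=H^0(\P^r,g^*\cS^\vee).$$
An element of the last space defines a section of $\cJ_g$ on the whole of $\ell$, which is necessarily constant. This proves the claim.

The elementary transform can therefore be performed on $\cM'$. So $q^*\cV^\vee$ agrees with the pullback of a vector bundle on $\cM'$ in codimension one, and then everywhere by reflexivity. This proves the first assertion. The maps $\cA\to\cB\to\cV$ are constant along $\ell$, and injective over $X^\circ$ by (\ref{eq:flag}), which gives the second.
\end{proof}

\begin{corollary}\label{cor:parity}
If $r$ is even or $m$ is odd, then $\cM$ is unsplit.
\end{corollary}

\begin{proof}
The twisted bundles $\cS^\vee$ and $\cV/\cS$ have degree one on $\ell$, and one of their ranks $r$ and $r+m$ is even. The determinant of the one of even rank is not affected by signs, so it is an ordinary line bundle on $X'$. It extends to an ample line bundle on $X$ of degree one on the members of $\cM$.
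\end{proof}

\subsection{The skew-symmetric form}

\begin{proposition}\label{prop:form}
There is a skew-symmetric form $\omega$ on $\cV$ for which $\cS$ is isotropic, with $\cS_x\cap\ker\omega_x=0$ for all $x\in X^\circ$. For such $x$, the flag (\ref{eq:flag}) identifies $\cM_x$ with the variety of lines through $\cS_x$ in the presymplectic Grassmannian of $(\cV_x,\omega_x)$.
\end{proposition}

\begin{proof}
The inclusions $\cS\subset\cQ^\vee\subset\cV^\vee$ dualize to a map $\cV\to\cS^\vee$, which vanishes on $\cS$ and is surjective over $X^\circ$. Since $q^*\cV$ is trivial on the fibers of $p$, this map lifts to $q^*\cV\to\cB^\vee$. Its direct image is a bilinear form $\omega:\cV\to\cV^\vee$. This form vanishes on $\cS\times\cS$ and is constant along every $\ell$.

Let $x\in X^\circ$ and $v\in\cV_x$. As $\varepsilon$ is surjective, $v$ lies in the space $\cB$ of some curve $\ell$ through $x$. By Proposition~\ref{prop:V} it lies in $\cS$ at some point of $\ell$, so $\omega(v,v)=0$. Thus $\omega$ is skew-symmetric.

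The pencils of Proposition~\ref{prop:V} consist of isotropic subspaces. So $(\pi,\varepsilon)$ embeds $\cM_x$ into the variety of lines through $\cS_x$, which is irreducible of the same dimension by Lemma~\ref{lem:model}(3).
\end{proof}

\section{Construction of the quotient map}\label{sec:quot}

Let $P\to X'$ be the principal $\PGL(V)$-bundle of isomorphisms $\cV_x\to V$ up to scalars, and $P^\circ$ its restriction to $X^\circ$. The subbundle $\cS$ defines an equivariant morphism $\gamma:P\to\Gr(r,V)$. Each $z\in P^\circ$ also determines a skew-symmetric form $\omega_z$ on $V$, up to a scalar.

By Proposition~\ref{prop:V}, a member of $\cM'$ has a unique lift through each point of $P$ above it. The map $\gamma$ sends a lifted curve isomorphically onto a line, and the class of $\omega_z$ is constant along it.

For $z\in P^\circ$ over $x$, the tangent vectors of the lifted curves define a linear map $H^0(\cM_x,L_x)^\vee\to T_{P,z}$. By Proposition~\ref{prop:form} and Lemma~\ref{lem:model}(3), its composition with $d\gamma$ is an isomorphism onto the tangent space of the presymplectic Grassmannian of $\omega_z$. So these vectors span a $\PGL(V)$-invariant subbundle $\cD\subset T_{P^\circ}$ of rank $\delta$, and in each fiber of $\cD$ they form the cone over the linearly normal model of $\cC$.

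\begin{lemma}\label{lem:int}
The distribution $\cD$ is integrable, and it maps onto $T_X$ at a general point.
\end{lemma}

\begin{proof}
We follow an argument of Hwang and Mok \cite{HM98}. On a general lifted curve, $T_P$ is an extension of $T_X$ by a trivial bundle, and it contains the tangent bundle of the curve. So it has the form $\cO(2)\oplus\cO(1)^{r+m-1}\oplus\cO^b$. At each point of the curve in $P^\circ$, the positive part is the tangent space to the cone of lifted tangent vectors. In particular it lies in $\cD$.

Deform the curve in a one-parameter family with one fixed point. The variation field has a zero, so it lies in the positive part, and the surface swept out is tangent to $\cD$. At any other point of the curve, the tangent planes of such surfaces realize all the tangent lines of $\cC$ at the given direction. Thus the Frobenius tensor $\bigwedge^2\cD\to T_P/\cD$ vanishes on these planes, and it is zero by Lemma~\ref{lem:span}.

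The image of $\cD$ in $T_X$ is the distribution spanned by the VMRTs, which is therefore integrable. On a Fano manifold of Picard number one, this distribution can be integrable only if it has maximal rank \cite[Proposition~2.2]{Hw}.
\end{proof}

\begin{proposition}\label{prop:phi}
There are a presymplectic Grassmannian $Y\subset\Gr(r,V)$, an algebraic group $G\subset\PGL(V)$ acting generically freely on $Y$, and a rational quotient map $\phi:Y\dashrightarrow X$ for this action. For general $y\in Y$, every line through $y$ is mapped birationally onto a member of $\cM$, and this induces an isomorphism $\cN_y\to\cM_{\phi(y)}$.
\end{proposition}

\begin{proof}
Fix a general point $z\in P^\circ$. The points of $P^\circ$ reached from $z$ by chains of $k$ lifted curves, with vertices in $P^\circ$, form an irreducible constructible subset of the leaf through $z$. As $k$ grows, the closures of these sets in $P^\circ$ stabilize to an irreducible variety $\Sigma$ of dimension at most $\delta$. The lifted curves through a general point of $\Sigma$ stay in $\Sigma$ over $X^\circ$, so $\Sigma$ is invariant under $\cD$. Hence $\Sigma$ is the leaf through $z$.

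The class of $\omega_z$ is constant on $\Sigma$. Let $Y$ be the corresponding presymplectic Grassmannian. Then $\gamma:\Sigma\to Y_0$ is \'etale, and by Proposition~\ref{prop:form} every line through the image of a point of $\Sigma$ lifts through that point. Lemmas~\ref{lem:cover} and~\ref{lem:model}(2) show that $\gamma|_\Sigma$ is birational. Let $\phi$ be its inverse followed by the projection to $X$. It is dominant by Lemma~\ref{lem:int}, and it has the stated effect on lines.

Let $G$ be the stabilizer of $\Sigma$. It preserves $Y$ and acts freely on $\Sigma$. Two points of $\Sigma$ over the same point of $X$ differ by an element of $\PGL(V)$, and this element belongs to $G$ because it permutes the leaves. So the nonempty fibers of $\Sigma\to X$ are the orbits of $G$.
\end{proof}

\section{Base points and conclusion}\label{sec:concl}

Embed $X\subset\P^k$, and let $d$ be the degree of the members of $\cM$. By Lemma~\ref{lem:model}, $\phi$ is given by a tuple $f=(f_0,\dots,f_k)$ of sections of $\cO_Y(d)$, with base locus $\Bs(f)$ of codimension at least two. Lines in $Y$ and members of $\cM$ have the same anticanonical degree $r+m+1$, so
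\begin{equation}\label{eq:K}
K_Y\sim\phi^*K_X.
\end{equation}

\subsection{Base points for unsplit families}

Throughout this subsection we assume that $\cM$ is unsplit. Call a point $y\in Y_0$ \emph{good} if no line through $y$ meets $\Bs(f)$ and $\phi$ is a submersion at $y$. Good points form an open set. This set is nonempty by Proposition~\ref{prop:phi}, since a line mapped onto a curve of degree $d$ contains no base point. We will show that it is all of $Y_0$.

\begin{lemma}\label{lem:good}
Let $y$ be good. Then the lines through $y$ map to free members of $\cM$, the map $\cN_y\to\cM_{\phi(y)}$ is an isomorphism onto a connected component, and $\phi$ is a submersion at every point of these lines.
\end{lemma}

\begin{proof}
The image cycle of such a line $l$ is a limit of members, hence a member. It is free because $T_Y|_l\to\phi^*T_X|_l$ is surjective at $y$.

Let $O$ be the set of good points, $\cU_Y\to\cN$ the universal line, and $\cU^{\rm fr}\subset\cU$ the locus of free curves. The morphism of smooth varieties
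$$\cU_Y|_O\longrightarrow O\times_X\cU^{\rm fr}$$
is birational by Proposition~\ref{prop:phi}. It is quasi-finite, because $L$ pulls back to an ample bundle on each $\cN_y$. By Zariski's main theorem it is an open immersion, which proves the second assertion.

It also follows that $\cN\to\cM$ is smooth at $[l]$. Then $\cU_Y\to\cU\to X$ is smooth along the whole fiber over $[l]$. This composition factors through $\phi$, so $\phi$ is a submersion along $l$.
\end{proof}

Let $\cZ$ be the closure, in the vector space of $(k+1)$-tuples of binary forms of degree $d$, of the set of parametrizations of members of $\cM$. It is stable under scalars and changes of parameter. We write binary forms as polynomials in $s$.

\begin{lemma}\label{lem:Z}
If a nonzero element of $\cZ$ vanishes at $s=0$, then it equals $as^d$ for some $a\in\C^{k+1}$.
\end{lemma}

\begin{proof}
Write the element as the limit of a one-parameter family of parametrizations of members, and let $e>0$ be its order of vanishing at $0$. The limit of their graphs in $\P^1\times X$ contains, in $\{0\}\times X$, an effective cycle of degree $e$, as one sees by intersecting with a general hyperplane. The image of the whole limit in $X$ is a reduced irreducible cycle of degree $d$, because $\cM$ is unsplit. Hence $e=d$.
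\end{proof}

\begin{proposition}\label{prop:two}
No point of $\Bs(f)$ is at distance two from a good point.
\end{proposition}

\begin{proof}
Suppose that $b\in\Bs(f)$ is at distance two from a good point $y$. The $r$-planes between $S_y\cap S_b$ and $S_y+S_b$ form a smooth quadric $\Gr(2,4)$. The isotropic ones form either the whole quadric or a hyperplane section. So we can choose a hyperplane section $F\subset Y$ containing $y$ and $b$. These two points are not joined by a line, so in suitable coordinates
$$F=\{(z_0:z:z_\infty)\in\P^4: z_0z_\infty=n(z)\},\qquad b=(1:0:0),\quad y=(0:0:1).$$
Here $z\in\C^3$, and $n$ is a quadratic form of rank at least two. The set $F\cap\{z_0=0\}$ is the union of the lines of $F$ through $y$, so it contains no base point.

Write $f(z)$ for $f(1,z,n(z))$. Let $w\neq0$ satisfy $n(w)=0$. Then $s\mapsto z+sw$ parametrizes a line of $F$, which belongs to $\cN$ for general $z$. Hence, for every $z$, the polynomial $f(z+sw)$ belongs to $\cZ$. It has degree exactly $d$, since the point at infinity is not a base point. In particular, Lemma~\ref{lem:Z} gives $f(sw)=s^df(w)\neq 0$.

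We claim that $f(z)$ has no terms of degree less than $d$. For nonzero $v,w$ with $n(v)=n(w)=0$, write
$$f(tv+sw)=\sum a_{ij}t^is^j.$$
The only monomials with $ij=0$ that occur are $t^d$ and $s^d$. If a monomial of degree less than $d$ occurred, the Newton polygon would have a vertex $(i,j)$ with $0<j<d$, at which $\alpha i+\beta j$ has a strict minimum for some positive integers $\alpha,\beta$. Then
$$a_{ij}s^j=\lim_{t\to0}t^{-\alpha i-\beta j}f(t^\alpha v+t^\beta sw)$$
would lie in $\cZ$, against Lemma~\ref{lem:Z}. The vectors $v+w$ are dense in $\C^3$, so the claim follows.

Modulo the equation of $F$, each $f_i$ is a form of degree $d$ with no monomial divisible by $z_0z_\infty$. The monomials divisible by $z_0$ give exactly the terms of $f_i(z)$ of degree less than $d$. So these forms do not involve $z_0$: the map $\phi|_F$ factors through the projection from $b$, which is dominant onto $\P^3=\{z_0=0\}$. We obtain a map $\P^3\dashrightarrow X$ that is regular, and equal to $\phi$, on the lines of $F$ through $y$.

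These lines form a reduced conic $\Gamma$ in the plane of all lines of $\P^3$ through $y$. Their images are free members of $\cM$. So we get a morphism from a Zariski neighborhood of $\Gamma$ in $\P^2$ to $\cM_{\phi(y)}$. By Lemma~\ref{lem:good} it takes values in $\cN_y\cong\cC$ and extends the inclusion of $\Gamma$. The pullback of $H_1$ extends to $\P^2$, so $H_1\cdot\Gamma$ is even.

On the other hand, the lines of $\Gr(2,4)$ through $y$ form a surface $\P^1\times\P^1$, on which $H_1$ is $\cO(1,0)$, and $\Gamma$ has bidegree $(1,1)$. Thus $H_1\cdot\Gamma=1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:regular}
The map $\phi$ is regular at the points of $Y_0\cup Y_1\cup Y_2$, and it is a submersion on $Y_0\cup Y_1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:good} and Proposition~\ref{prop:two}, a point of $Y_0$ at distance one from a good point is good. By Lemma~\ref{lem:model}(4), every point of $Y_0$ is good. The same three results then give the assertion.
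\end{proof}

\subsection{Proof of the characterization}

The first assertion of Theorem~\ref{thm:main} is Proposition~\ref{prop:phi}. Case (a) reduces to case (b) by Corollary~\ref{cor:parity}.

\begin{proof}[Proof of case {\rm (b)}]
Let $\mathfrak g$ be the Lie algebra of $G$. By Corollary~\ref{cor:regular}, $T_\phi$ is a vector bundle on the smooth locus $Y_0\cup Y_1$. The action gives a map $\mathfrak g\otimes\cO\to T_\phi$, which is generically bijective. By (\ref{eq:K}) its determinant is a nonzero constant. So on the smooth locus we have an exact sequence
\begin{equation}\label{eq:TY}
\shse{\mathfrak g\otimes\cO}{T_Y}{\phi^*T_X}.
\end{equation}

Suppose that $\dim K\geq2$. Choose $b\in Y_2$ and an affine neighborhood $U$ of $b$ on which $\phi$ is regular, and let $U^*$ be its smooth locus. By Lemma~\ref{lem:model}(1), $U$ is Cohen--Macaulay and $U\setminus U^*$ has codimension at least three. Hence a vector bundle on $U$ has the same sections on $U$ and on $U^*$, and it has no first cohomology on $U^*$. Then (\ref{eq:TY}) gives $H^1(U^*,T_Y)=0$.

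It follows that the differential $T_{\Gr(r,V)}|_Y\to\bigwedge^2S^\vee$ of the section defining $Y$ is surjective on sections over $U^*$, and therefore on sections over $U$. So it is surjective at $b$, which is absurd because $b$ is a singular point.

Thus $\dim K\leq1$, that is, $Y=\IG(r,2r+m)=Y_0\cup Y_1$. Now $\phi$ is a smooth morphism defined by sections of an ample bundle, so it is finite and \'etale. Since Fano manifolds are simply connected, it is an isomorphism.
\end{proof}

\begin{proof}[Proof of case {\rm (c)}]
Here $\phi$ is generically finite. It is birational by Proposition~\ref{prop:phi} and Lemma~\ref{lem:cover}. By (\ref{eq:K}) it has no ramification divisor, so it is an open immersion on $Y_0\setminus\Bs(f)$. The image contains a complete curve, so its complement contains no divisor. Thus $X$ and $Y$ are isomorphic in codimension one. Both are normal, with class group generated by an ample divisor, so $X\cong Y$. Then $Y$ is smooth, and $\dim K\leq1$ by Lemma~\ref{lem:model}(1).
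\end{proof}

\section{Examples}\label{sec:ex}

We first prove the last assertion of Theorem~\ref{thm:main}. The examples are subvarieties of moduli spaces of Kronecker modules, for which see \cite{Dr}.

Let $r$ be odd and $m$ even, and write $2r+m=2n$, so that $3\leq r<n$. Give $V=\C^n\otimes\C^2$ the tensor product of a nondegenerate symmetric form and a symplectic form. Then $\PGL_2$ acts on $Y=\IG(r,2n)$.

\begin{proposition}\label{prop:quotient}
The quotient $X=Y/\!/\SL_2$ is a Fano manifold of Picard number one and dimension $\delta-3$. It has a minimal family with $(\cM_x,L_x)\cong(\cC,\cO_\cC(1))$ for general $x$. Moreover $\tau_x$ is an embedding, so the VMRT is an isomorphic projection of that of $Y$.
\end{proposition}

\begin{proof}
By the Hilbert--Mumford criterion, $S\in Y$ is stable if and only if
$$\dim \big(S\cap(\C^n\otimes w)\big)<r/2\qquad\text{for all }w\in\C^2\setminus\{0\}.$$
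Since $r$ is odd, semistable points are stable. A nontrivial element of finite order of $\PGL_2$ has two eigenlines, spanned by $w_1$ and $w_2$. If it fixes $S$, then $S$ is the sum of its intersections with the spaces $\C^n\otimes w_i$, so $S$ is not stable. Hence the action on the stable locus $Y^s$ is free, $X$ is smooth and projective, and $\phi:Y^s\to X$ is a principal $\PGL_2$-bundle.

The decomposable tensors form a subvariety of dimension $n$ in $\P^{2n-1}$, and the symplectic group is transitive on $\P^{2n-1}$. As $r<n$, the open set $Y^*\subset Y$ of subspaces containing no nonzero decomposable tensor is nonempty. A subspace at distance one from $Y^*$ meets each $\C^n\otimes w$ in dimension at most $1<r/2$. So every line meeting $Y^*$ lies in $Y^s$. In particular $Y\setminus Y^s$ contains no divisor. Since $\PGL_2$ has no nontrivial characters, $\Pic X$ injects into $\Pic Y^s=\Z$.

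Let $l\subset Y^s$ be a line. Two lifts to $Y^s$ of a map $\P^1\to X$ differ by a constant element of $\PGL_2$. Suppose that $\phi|_l=g\circ\mu$, with $\mu:l\to\P^1$ finite. The bundle $g^*Y^s$ becomes trivial after pullback by $\mu$, so it is trivial and $g$ lifts. Then the embedding of $l$ factors through $\mu$, so $\deg\mu=1$. Thus $\phi|_l$ is birational onto its image.

The sequence $0\to\cO^3\to T_Y|_l\to\phi^*T_X|_l\to0$ shows that $\phi|_l$ is free and that all its small deformations come from lines. Hence $X$ is Fano, and the quotient by $\PGL_2$ of the variety of pointed lines in $Y^s$ is an open subset of the universal curve $\cU$ of a family $\cM$. This open subset is proper over $\phi(Y^*)$. As $\cU$ is irreducible, it contains $q^{-1}(\phi(Y^*))$. So $(\cM_x,L_x)\cong(\cC,\cO_\cC(1))$ for $x\in\phi(Y^*)$.

Finally, let $S\in Y^*$ and $x=\phi(S)$. The map $\tau_x$ is the projection of $\cC$ from the tangent space to the orbit. For $0\neq\xi\in\mathfrak{sl}_2$, the space $S\cap\xi^{-1}S$ is $\xi$-invariant, because $\xi^2$ is a scalar. The eigenvectors of $\xi$ in $V$ are decomposable, so this space is zero, and $\xi:S\to V/S$ has rank $r\geq3$. The secant variety of $\cC$ consists of maps of rank at most two, so the projection is an embedding.
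\end{proof}

The second example shows that, at a general point, the abstract variety $\cM_x$ alone is not enough.

\begin{proposition}\label{prop:sections}
Let $r=2$ and $m\geq1$. For every $a\geq2$ there is a Fano manifold of Picard number one and dimension $(a+1)(m+1)+1>\delta$ with an unsplit family such that $\cM_x\cong\cC$ for general $x$.
\end{proposition}

\begin{proof}
Set $e=a(m+1)+1$ and $c=e-m-1$. Let $X$ be a general linear section of $\Gr(2,e+2)$ of codimension $c$. It is Fano of the stated dimension, and it has Picard number one by the Lefschetz theorem. Its families of lines are unsplit.

The lines through a general point form a general linear section of $\P^1\times\P^{e-1}$ of codimension $c$, which is described by a general map $\cO_{\P^1}(-1)^c\to\cO_{\P^1}^e$. The evaluation sequence of the bundle $\cO(a)\oplus\cO(a-1)^m$ presents it as the cokernel of such a map. This bundle is rigid, so it is also the cokernel of the general map. Hence $\cM_x\cong\P(\cO(a)\oplus\cO(a-1)^m)\cong\cC$, with $L_x=H_1^{a}\otimes H_2$.
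\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar}
C.~Araujo.
\newblock Rational curves of minimal degree and characterizations of projective spaces.
\newblock {\em Math. Ann.}, 335:937--951, 2006.

\bibitem{AC}
C.~Araujo and A.-M.~Castravet.
\newblock Polarized minimal families of rational curves and higher Fano manifolds.
\newblock {\em Amer. J. Math.}, 134:87--107, 2012.

\bibitem{Dr}
J.-M.~Dr\'ezet.
\newblock Fibr\'es exceptionnels et vari\'et\'es de modules de faisceaux semi-stables sur $\P_2(\C)$.
\newblock {\em J. Reine Angew. Math.}, 380:14--58, 1987.

\bibitem{FP}
W.~Fulton and R.~Pandharipande.
\newblock Notes on stable maps and quantum cohomology.
\newblock In {\em Algebraic geometry, Santa Cruz 1995}, Proc. Sympos. Pure Math. 62, Part 2, pages 45--96. Amer. Math. Soc., 1997.

\bibitem{HH}
J.~Hong and J.-M.~Hwang.
\newblock Characterization of the rational homogeneous space associated to a long simple root by its variety of minimal rational tangents.
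\newblock In {\em Algebraic geometry in East Asia, Hanoi 2005}, Adv. Stud. Pure Math. 50, pages 217--236. Math. Soc. Japan, 2008.

\bibitem{Hw}
J.-M.~Hwang.
\newblock Geometry of minimal rational curves on Fano manifolds.
\newblock In {\em School on Vanishing Theorems and Effective Results in Algebraic Geometry}, ICTP Lect. Notes 6, pages 335--393. ICTP, 2001.

\bibitem{HL}
J.-M.~Hwang and Q.~Li.
\newblock Characterizing symplectic Grassmannians by varieties of minimal rational tangents.
\newblock {\em J. Differential Geom.}, 119:309--381, 2021.

\bibitem{HM98}
J.-M.~Hwang and N.~Mok.
\newblock Rigidity of irreducible Hermitian symmetric spaces of the compact type under K\"ahler deformation.
\newblock {\em Invent. Math.}, 131:393--418, 1998.

\bibitem{HM01}
J.-M.~Hwang and N.~Mok.
\newblock Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1.
\newblock {\em J. Math. Pures Appl.}, 80:563--575, 2001.

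\bibitem{JL}
T.~Jiang and J.~Li.
\newblock Homogeneity of convex rationally connected varieties.
\newblock Preprint arXiv:2612.40929.

\bibitem{Ke}
S.~Kebekus.
\newblock Families of singular rational curves.
\newblock {\em J. Algebraic Geom.}, 11:245--256, 2002.

\bibitem{kollar}
J.~Koll\'ar.
\newblock {\em Rational curves on algebraic varieties}.
\newblock Springer, 1996.

\bibitem{Mi}
I.~A.~Mihai.
\newblock Odd symplectic flag manifolds.
\newblock {\em Transform. Groups}, 12:573--599, 2007.

\bibitem{Mk}
N.~Mok.
\newblock Recognizing certain rational homogeneous manifolds of Picard number 1 from their varieties of minimal rational tangents.
\newblock In {\em Third International Congress of Chinese Mathematicians}, AMS/IP Stud. Adv. Math. 42, pages 41--61. Amer. Math. Soc., 2008.

\bibitem{OSWa}
G.~Occhetta, L.~E.~Sol\'a Conde, and K.~Watanabe.
\newblock A characterization of symplectic Grassmannians.
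\newblock arXiv:1604.06867.

\bibitem{OSWi}
G.~Occhetta, L.~E.~Sol\'a Conde, and J.~A.~Wi\'sniewski.
\newblock Flag bundles on Fano manifolds.
\newblock {\em J. Math. Pures Appl.}, 106:651--669, 2016.

\bibitem{OSS}
C.~Okonek, M.~Schneider, and H.~Spindler.
\newblock {\em Vector bundles on complex projective spaces}.
\newblock Birkh\"auser, 1980.

\end{thebibliography}
\end{document}
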